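\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cant}{2^{\N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\res}{{\restriction}}
\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\GEN}{\mathsf{GEN}}
\numberwithin{equation}{section}

\title[Van Lambalgen's theorem characterizes randomness and genericity]
{Van Lambalgen's theorem characterizes\\ Martin-L\"of randomness and $1$-genericity}
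\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
By van Lambalgen's theorem, relative Martin-L\"of (ML) randomness is
symmetric: if $X$ is random and $Y$ is random relative to $X$, then $X$ is
random relative to $Y$. The same holds for $1$-genericity. We prove a
converse. Consider any relativizable property of binary sequences that has
instances relative to every oracle, has no computable instance, and survives
the flipping of any set of bits computable from the oracle. If the property
satisfies van Lambalgen's theorem, then it implies ML-randomness or it implies
$1$-genericity. The hypotheses involve no measure, topology, tests or
definability. In particular, no such property strictly weaker than
ML-randomness satisfies van Lambalgen's theorem, and ML-randomness is the only
$\Sigma^0_2$ one that does. The underlying fact concerns single pairs. If $X$
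is not ML-random and $Y$ is not $1$-generic, then an entry of $(X,Y)$ can be
made zero in finitely many steps, each of which adds to one entry a sequence
computable from the other. With truth-table reducibility in place of Turing
reducibility, the same axioms together with the law of large numbers
characterize Schnorr randomness.
\end{abstract}

\maketitle

\section{Introduction}

ML-randomness has several weaker rivals, and they have turned out to lack
parts of its structure theory. Van Lambalgen's theorem fails for Schnorr
randomness and for computable randomness \cite{MMNRS,Yu07}.
Kolmogorov--Loveland (KL) randomness was recently separated from ML-randomness
by Liu and Meng \cite{LM}, and Kjos-Hanssen \cite{KH} then showed that it
depends on the base and that only computable sets are low for it. Each of
these results works with the definition of one particular notion. They leave
open whether a better definition would give a weaker notion with a theory
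comparable to that of ML-randomness. We show that it would not. Van
Lambalgen's theorem already forces a notion to imply ML-randomness, unless it
implies $1$-genericity.

Add sequences in $\cant$ bitwise modulo $2$, and let $\zero$ be the zero
sequence. A \emph{notion} is a family of sets $\cR^A\subseteq\cant$, one for
each oracle $A\in\cant$, such that for all $A$ and $C$:
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item\label{n1} $\cR^A\ne\emptyset$ and $\zero\notin\cR^A$;
\item\label{n2} if $C\le_TA$, then $\cR^A\subseteq\cR^C$;
\item\label{n3} if $C\le_TA$ and $X\in\cR^A$, then $X+C\in\cR^A$.
\end{enumerate}
We write $\cR$ for $\cR^{\zero}$. With their usual relativizations, Kurtz,
Schnorr, computable, partial computable, KL- and ML-randomness are notions. So
are Church stochasticity, KL-stochasticity, having effective dimension $1$,
weak $1$-genericity, $1$-genericity, and non-computability. A notion
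\emph{satisfies van Lambalgen's theorem} if for all $X$ and $Y$
\begin{equation}\label{eq:vL}\tag{vL}
X\in\cR\ \text{ and }\ Y\in\cR^X\quad\Longrightarrow\quad X\in\cR^Y.
\end{equation}
The theorem is often stated for joins: $X\oplus Y\in\cR$ if and only if
$X\in\cR$ and $Y\in\cR^X$. That statement implies \eqref{eq:vL} as soon as
$\cR$ is closed under interchanging the two halves of a join.

Let $\MLR$, $\SR$ and $\GEN$ be the classes of ML-random, Schnorr random and
$1$-generic sequences. Van Lambalgen \cite{vL} proved \eqref{eq:vL} for
$\MLR$, and made this symmetry one of his axioms for randomness. Yu
\cite{Yu06} proved it for $\GEN$. These are the only two maximal solutions.

\begin{theorem}\label{thm:main}
If a notion satisfies \eqref{eq:vL}, then $\cR\subseteq\MLR$ or
$\cR\subseteq\GEN$. If it satisfies \eqref{eq:vL} relative to every oracle,
then $\cR^A\subseteq\MLR^A$ for all $A$, or $\cR^A\subseteq\GEN^A$ for all
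$A$.
\end{theorem}

Here \eqref{eq:vL} relative to $A$ means that $X\in\cR^A$ and
$Y\in\cR^{A\oplus X}$ imply $X\in\cR^{A\oplus Y}$.

\begin{corollary}\label{cor:unique}
Suppose that a notion satisfies \eqref{eq:vL}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\MLR\subseteq\cR$, then $\cR=\MLR$. If $\GEN\subseteq\cR$, then
$\cR=\GEN$.
\item If $\cR$ is a $\Sigma^0_2$ class, then $\cR=\MLR$.
\end{enumerate}
\end{corollary}

By part (a), any separation of a weaker notion from ML-randomness refutes van
Lambalgen's theorem for that notion, whatever the separating sequence looks
like. This covers the known failures for Schnorr and computable randomness
and, by \cite{LM,KH}, KL-randomness in bases $2$ and $4$. Part (b) identifies
ML-randomness by conditions in which Lebesgue measure does not occur.

The closest earlier characterization is due to Rute \cite{Rute}. He showed
that $\MLR$ is the largest class that is preserved by almost everywhere
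computable measure-preserving maps and contains a preimage of each of its
members under each such map. His axioms take the measure as given. Theorem
\ref{thm:main} also has a precedent in set theory. Kunen \cite{Ku} asked for a
characterization of the null and meager ideals, and Farah and Zapletal
\cite{FZ} proved that they are essentially the only definable ccc
$\sigma$-ideals with the Fubini property; see \cite{Za} for the
translation-invariant version. Condition \eqref{eq:vL} is an effective
pointwise Fubini property. However, results about ideals cannot tell Schnorr,
computable, KL- and ML-randomness apart, because all four generate the null
ideal as the oracle varies. Our proof does not use those results.

Theorem~\ref{thm:main} comes from a statement about single pairs. A
\emph{shear} replaces a pair $(X,Y)$ by $(X,Y+C)$ for some $C\le_TX$, or by
$(X+C,Y)$ for some $C\le_TY$. A pair is \emph{reducible} if finitely many
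shears turn it into a pair with an entry $\zero$. One may think of the
Euclidean algorithm, with ``computable from'' in the role of ``a multiple
of''.

\begin{theorem}\label{thm:pairs}
If $X$ is not ML-random and $Y$ is not $1$-generic, then $(X,Y)$ is
reducible. A sequence is an entry of an irreducible pair if and only if it is
ML-random or $1$-generic.
\end{theorem}

Our last result concerns a weaker kind of relativization. A
\emph{truth-table notion} is defined by \ref{n1}--\ref{n3} with $\le_{tt}$ in
place of $\le_T$. An example is Schnorr randomness with its uniform
relativization, which admits only those procedures that produce a Schnorr test
and its measures from every oracle. It satisfies \eqref{eq:vL}, by work of
Miyabe \cite{Mi} and Miyabe and Rute \cite{MR}. For computable randomness the
uniform version of van Lambalgen's theorem fails \cite{Bau}. Say that a
sequence \emph{obeys the law of large numbers} if its limiting frequency of
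ones is $\frac12$.

\begin{theorem}\label{thm:tt}
If a truth-table notion satisfies \eqref{eq:vL} and every member of $\cR$
obeys the law of large numbers, then $\cR\subseteq\SR$.
\end{theorem}

Thus the weakest notion with the law of large numbers and van Lambalgen's
theorem is ML-randomness under Turing relativization, and Schnorr randomness
under truth-table relativization.

\subsection*{Idea of the proof of Theorem~\ref{thm:pairs}}
Three shears exchange one entry of a pair with a subsequence of the other. An
irreducible pair therefore supplies any finite number of mutually independent
sequences. We use one of them as a table of labels on the nodes of a finitely
branching tree. The table determines a path, and shears can exchange this path
with a given sequence $X$. An automorphism of the tree may act on $X$ in a
highly adaptive way, but on the table it merely permutes positions. So
independence is preserved by all tree automorphisms computable from the other
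sequences (Proposition~\ref{prop:tree}).

It remains to find an automorphism that codes an independent sequence $B$ into
$X$, since this destroys independence. Suppose that $X$ fails an ML-test and
that $V$ is sufficiently random. Between the $j$th and the $(j+1)$st time that
$X$ is caught by the test, add $V$ to $X$ if $B(j)=1$. A decoder has two
candidates for this stretch of $X$, and the true one is caught first. A dual
coding works when $X$ is not $1$-generic and $V$ is sufficiently generic. A
third coding shows that every independent $V$ is sufficiently random or
sufficiently generic.

Two of these devices have counterparts in the work of Petrovi\'c \cite{Pe} on
KL-strategies. He encodes a sequence as the path determined by a table with
one bit at each binary string, and lets a test choose between the two
continuations of a hidden bit. We use the standard terminology of \cite{DH},
and $\lambda$ denotes fair-coin measure. Sections
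\ref{sec:free}--\ref{sec:proof} relativize to an arbitrary oracle without
change.

\section{Independence relations and free tuples}\label{sec:free}

\begin{definition}
An \emph{independence relation} is a nonempty symmetric relation $\perp$ on
$\cant$ such that $X\perp\zero$ holds for no $X$, and such that $X\perp Y$ and
$C\le_TX$ imply $X\perp Y+C$. A sequence $X$ is \emph{free} if $X\perp Y$ for
some $Y$.
\end{definition}

\begin{lemma}\label{lem:relations}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a notion satisfies \eqref{eq:vL}, then ``$X\in\cR$ and $Y\in\cR^X$''
is an independence relation, and $\cR$ is its set of free sequences.
\item Irreducibility is the largest independence relation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $X\in\cR$ and $Y\in\cR^X$, then $Y\in\cR$ by \ref{n2} and $X\in\cR^Y$
by \eqref{eq:vL}. So the relation is symmetric. The rest is \ref{n1}
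and~\ref{n3}.

(b) An independence relation is closed under both kinds of shear and contains
no pair with an entry $\zero$. Hence all its pairs are irreducible. In
particular irreducible pairs exist, by (a) applied to $\MLR$. The other
conditions on an independence relation hold for irreducibility by its
definition.
\end{proof}

For the rest of this section and in Sections \ref{sec:tree}
and~\ref{sec:mixed}, fix an independence relation $\perp$.

Let $f\colon\N\to\N$ be injective. For $X,T\in\cant$ let $T\circ f$ be the
sequence $n\mapsto T(f(n))$. Let $T[f\gets X]$ be the result of overwriting
position $f(n)$ of $T$ with $X(n)$, for every $n$, and put
$f_*X=\zero[f\gets X]$. The \emph{exchange along $f$} is the familiar swap by
three additions:
\[
(X,\,T)\ \longmapsto\ (X,\,T+f_*X)\ \longmapsto\ (T\circ f,\,T+f_*X)
\ \longmapsto\ (T\circ f,\,T[f\gets X]).
\]
The first and third steps add $f_*$ of the first entry to the second entry.
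The middle step adds to the first entry the composition of the second entry
with $f$. Call $f$ a \emph{track} if $f$ and its range are computable. For a
track all three steps are shears, so
\begin{equation}\label{eq:exchange}\tag{E}
X\perp T\quad\Longrightarrow\quad T\circ f\ \perp\ T[f\gets X].
\end{equation}

The \emph{join} of a tuple $\bar A=(A_0,\dots,A_{d-1})$ has the bit $A_i(n)$
at position $dn+i$. A tuple is \emph{free} if it is empty or its join is free.
As an oracle, a tuple stands for its join, and the empty tuple for $\zero$.

\begin{lemma}\label{lem:tuples}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A free tuple stays free when entries are permuted or deleted.
\item If $\bar A$ is free, then $(\bar A,X)$ is free for some $X$.
\item If $(\bar A,X)$ is free and $C\le_T\bar A$, then $(\bar A,X+C)$ is free.
\item If $(\bar A,X)$ is free, then $X\not\le_T\bar A$.
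\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:exchange}, if $T$ is free and $f$ is a track, then $T\circ f$
is free. Unless the new tuple is empty, its join arises from the old join in
this way.

(b) For the empty tuple, use that $\perp$ is nonempty. Otherwise let $\bar A$
have $d$ entries and join $Z$, and choose $T$ with $Z\perp T$. Put
$f(dn+i)=(d+1)n+i$ for $i<d$. Then $T[f\gets Z]$ is free by
\eqref{eq:exchange}, and it is the join of a tuple $(\bar A,X)$.

(c) Let $Z$ be the join of $(\bar A,X)$, and let $f$ be the track on which $X$
lies. Choose $Y$ with $Y\perp Z$. By \eqref{eq:exchange},
$X\perp Z[f\gets Y]$. The right-hand side computes $\bar A$, hence $C$, so
$X+C\perp Z[f\gets Y]$. A second use of \eqref{eq:exchange} gives
$Y\perp Z[f\gets X+C]$, and $Z[f\gets X+C]$ is the join of $(\bar A,X+C)$.

(d) Otherwise (c) with $C=X$, followed by (a), would make $\zero$ free.
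\end{proof}

From now on we use parts (a) and (b) without comment.

\begin{lemma}\label{lem:linear}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(\bar A,X)$ is free and $g\le_T\bar A$ is a permutation of $\N$,
then $(\bar A,X\circ g)$ is free.
\item If $(\bar A,X,Y)$ is free, then $(\bar A,X\oplus Y)$ is free.
\item If $T$ is free and $f,g$ are tracks with disjoint ranges, then
$T\circ f+T\circ g$ is free. In particular $T\circ f\ne T\circ g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend to a free tuple $(\bar A,X,T)$ and apply the exchange along
$g^{-1}$ to $(X,T)$. Each step adds to one entry a sequence computable from
the other entries, so the tuple stays free by Lemma~\ref{lem:tuples}(c). Its
last entry becomes $T[g^{-1}\gets X]=X\circ g$.

(b) Extend to a free tuple $(\bar A,X,Y,T)$. Exchange $X$ with the last entry
along $n\mapsto2n$, and then $Y$ with the last entry along $n\mapsto2n+1$. The
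last entry becomes $X\oplus Y$.

(c) The join of $(T\circ f,T\circ g)$ is $T\circ h$ for a track $h$, so this
pair is a free tuple. Now apply Lemma~\ref{lem:tuples}(c).
\end{proof}

\section{Triangular maps}\label{sec:tree}

A \emph{filtration} is a sequence of finite sets
$\emptyset=F_0\subsetneq F_1\subsetneq\cdots$ with union $\N$. Its $j$th
\emph{block} is $F_{j+1}\setminus F_j$. The functions $F_j\to\{0,1\}$ are its
\emph{nodes} of level $j$. They form a tree under extension, and the paths of
this tree are the elements of $\cant$. A bijection $\Phi$ of $\cant$ is
\emph{triangular} for the filtration if for all $X$, $Y$ and $j$
\[
X\res F_j=Y\res F_j\iff\Phi(X)\res F_j=\Phi(Y)\res F_j.
\]
Equivalently, $\Phi$ applies to the content of each block a permutation that
depends only on the earlier blocks of the input. Such a map induces an
automorphism of the tree, which we also call $\Phi$. We say that $\Phi$ is
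\emph{computable from $A$} if $A$ computes canonical indices of the sets $F_j$
and the action of $\Phi$ on nodes. Every translation $Z\mapsto Z+X$ is
triangular for every filtration.

\begin{proposition}\label{prop:tree}
If $(\bar A,X)$ is free and $\Phi$ is a triangular map computable from
$\bar A$, then $(\bar A,\Phi(X))$ is free.
\end{proposition}

\begin{proof}
Using a computable pairing, regard a sequence $T$ as a table with one column
$T_\sigma\in\cant$ for each finite partial function $\sigma$ from $\N$ to
$\{0,1\}$. If $T$ is free, its columns are pairwise distinct by
Lemma~\ref{lem:linear}(c). In that case define a path $p(T)\in\cant$ through
the tree of the filtration of $\Phi$: start at the root, and always move to
the child whose column is lexicographically least. Comparisons of distinct
columns terminate, so $p(T)\le_T(\bar A,T)$.

Let $\Psi$ be triangular for the same filtration. Define the table
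$\Psi\cdot T$ by $(\Psi\cdot T)_{\Psi(\sigma)}=T_\sigma$ for every node
$\sigma$, leaving the other columns in place. This is a permutation of the
positions of $T$, computable from any oracle that computes $\Psi$. Since
$\Psi$ maps the children of $\sigma$ onto the children of $\Psi(\sigma)$,
induction on the level gives
\[
p(\Psi\cdot T)=\Psi(p(T)).
\]

Call a pair $(Y,P)$ \emph{realized} if there is a free tuple $(\bar A,Y,T)$
with $p(T)=P$. If $(Y,P)$ is realized, then so are
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(Y+P,\,P)$, by Lemma~\ref{lem:tuples}(c);
\item $(Y,\,P+Y)$, by Lemma~\ref{lem:linear}(a), with $\Psi$ the translation
by $Y$;
\item $(Y,\,\Phi(P))$, by Lemma~\ref{lem:linear}(a), with $\Psi=\Phi$.
\end{enumerate}
The moves (ii), (i), (ii) lead from $(Y,P)$ through $(Y,P+Y)$ and $(P,P+Y)$ to
$(P,Y)$. Some pair $(X,P)$ is realized, because $(\bar A,X)$ has a free
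extension. Hence $(P,X)$, $(P,\Phi(X))$ and $(\Phi(X),P)$ are realized in
turn. So $(\bar A,\Phi(X))$ is free.
\end{proof}

\begin{definition}
A sequence $X$ is a \emph{carrier over $A$} if for every $B\in\cant$ there is
a triangular map $\Phi_B$, computable from $A\oplus B$, such that
$B\le_TA\oplus\Phi_B(X)$.
\end{definition}

\begin{corollary}\label{cor:carrier}
If $(\bar A,X)$ is free, then $X$ is not a carrier over $\bar A$.
\end{corollary}

\begin{proof}
Choose $B$ such that $(\bar A,B,X)$ is free. For every triangular map $\Phi$
computable from $(\bar A,B)$, the tuple $(\bar A,B,\Phi(X))$ is free by
Proposition~\ref{prop:tree}. So $B\not\le_T(\bar A,\Phi(X))$ by
Lemma~\ref{lem:tuples}(d).
\end{proof}

The next three sections each produce a family of carriers.

\section{Coding with a Schnorr test and a dense open set}\label{sec:mixed}

The following lemma is an effective form of Bartoszy\'nski's theorem that a
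null set is covered by two small sets \cite{Ba}.

\begin{lemma}\label{lem:small}
Suppose that $X$ is not Schnorr random, and let $(k_i)$ be a computable
sequence of natural numbers. There are a computable partition of $\N$ into
consecutive nonempty finite intervals $I_i$ and a computable sequence of sets
$C_i\subseteq2^{I_i}$ such that $|C_i|\le2^{|I_i|-k_i}$ for all $i$, and
$X\res I_i\in C_i$ for infinitely many $i$.
\end{lemma}

\begin{proof}
Let $(U_m)$ be a Schnorr test that $X$ fails. Enumerate each $U_m$ as a
disjoint union of cylinders, in such a way that the cylinders enumerated at
stage $n$ have length at most $n$. Let $D_n$ be the union of the cylinders
enumerated at stage $n$, over all $m$. A cylinder in $U_m$ has length at least
$m$, so $X\in D_n$ for infinitely many $n$. The measures of all the enumerated
cylinders add up to the computable real $\sum_m\lambda(U_m)$. We can therefore
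compute numbers $0=n_0<n_1<\cdots$ with
\[
\sum_{n>n_{j+1}}\lambda(D_n)\le2^{-n_j-k_{\lfloor j/2\rfloor}}.
\]
Let $E_j$ be the union of the $D_n$ with $n_{j+1}<n\le n_{j+2}$. Membership in
$E_j$ depends only on the first $n_{j+2}$ bits. Hence its members have at most
$2^{n_{j+2}-n_j-k_{\lfloor j/2\rfloor}}$ different restrictions to
$[n_j,n_{j+2})$.

Choose $c\in\{0,1\}$ such that $X\in E_{2i+c}$ for infinitely many $i$. For
$i\ge1$ let $I_i=[n_{2i+c},n_{2i+c+2})$ and
$C_i=\{Z\res I_i:Z\in E_{2i+c}\}$. Let $I_0=[0,n_{c+2})$ and $C_0=\emptyset$.
\end{proof}

\begin{proposition}\label{prop:mixed}
If $X$ is not Schnorr random relative to $A$ and $Y$ is not weakly $1$-generic
relative to $A$, then $X\oplus Y$ is a carrier over $A$.
\end{proposition}

\begin{proof}
We suppress the oracle $A$. There is a dense c.e.\ set $W$ of strings that
contains no prefix of $Y$. Given $m$, we can find a nonempty string $h$ such
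that $\sigma h$ has a prefix in $W$ for every $\sigma$ of length $m$: treat
the strings $\sigma$ one after another, extending $h$ each time. Iterating, we
compute a partition of $\N$ into consecutive intervals $J_i$ and patterns
$h_i\in2^{J_i}$ with
\[
Y\res J_i\ne h_i\qquad\text{for all }i.
\]
Take $I_i$ and $C_i$ from Lemma~\ref{lem:small} for $k_i=i+|J_i|$.

We use the filtration whose $i$th block is $2I_i\cup(2J_i+1)$. The content of
this block is a pair in $2^{I_i}\times2^{J_i}$, and for $X\oplus Y$ it is
$(X\res I_i,Y\res J_i)$. Put
\[
Q_i=C_i\times\bigl(2^{J_i}\setminus\{h_i\}\bigr),\qquad
H_i=2^{I_i}\times\{h_i\}.
\]
These sets are disjoint. Block $i$ of $X\oplus Y$ lies in $Q_i$ for infinitely
many $i$, and never lies in $H_i$. Since $2^i|Q_i|\le2^{|I_i|}=|H_i|$, we can
compute injections
\[
e_i\colon\{0,1\}^i\times Q_i\to H_i.
\]
Let $\Phi_B$ act on block $i$ by interchanging $q$ and $e_i(B\res i,q)$ for
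each $q\in Q_i$, and fixing all other pairs. This map is triangular and
computable from $B$.

Say that block $i$ of a sequence \emph{displays} $\beta\in\{0,1\}^i$ if it
equals $e_i(\beta,q)$ for some $q\in Q_i$. If block $i$ of $X\oplus Y$ lies in
$Q_i$, then block $i$ of $\Phi_B(X\oplus Y)$ displays $B\res i$ and no other
string. Otherwise the block is unchanged and displays nothing. So the strings
displayed by $\Phi_B(X\oplus Y)$ are arbitrarily long prefixes of $B$, and
$B\le_T\Phi_B(X\oplus Y)$.
\end{proof}

\begin{corollary}\label{cor:weak}
If $(\bar A,X)$ is free, then $X$ is Schnorr random relative to $\bar A$ or
weakly $1$-generic relative to $\bar A$.
\end{corollary}

\begin{proof}
Extend to a free tuple $(\bar A,X,Y)$. By Lemma~\ref{lem:linear}(b) and
Corollary~\ref{cor:carrier}, neither $X\oplus Y$ nor $Y\oplus X$ is a carrier
over $\bar A$. Suppose that $X$ is not Schnorr random relative to $\bar A$. By
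Proposition~\ref{prop:mixed}, $Y$ is weakly $1$-generic relative to $\bar A$.
Then $Y$ violates the law of large numbers and is not Schnorr random.
Proposition~\ref{prop:mixed}, applied to $Y\oplus X$, now shows that $X$ is
weakly $1$-generic relative to $\bar A$.
\end{proof}

\section{Coding with an ML-test}\label{sec:ml}

\begin{proposition}\label{prop:ml}
If $X$ is not ML-random and $V$ is Schnorr random relative to $X$, then $X$ is
a carrier over $V$.
\end{proposition}

\begin{proof}
Let $(U_k)_{k\ge0}$ be an ML-test that $X$ fails. Write $U_k$ as the union of
a uniformly computable increasing sequence of clopen sets $U_k[s]$, where
membership in $U_k[s]$ depends only on the first $s$ bits. For $Z\in\cant$ put
$s_0(Z)=0$ and
\[
s_{j+1}(Z)=\text{the least }s>s_j(Z)\text{ such that }Z\in U_{s_j(Z)+j}[s].
\]
If there is no such $s$, this term and all later ones are $\infty$. Whether
$s_j(Z)=s$ can be decided from $Z\res s$. The numbers $s_j=s_j(X)$ are all
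finite, and $X$ computes them.

\emph{The map.} Let $j(Z,n)$ be the largest $j$ with $s_j(Z)\le n$, and define
\[
\Phi_B(Z)(n)=Z(n)+B\bigl(j(Z,n)\bigr)\,V(n).
\]
Since $j(Z,n)$ is computable from $Z\res n$, the map $\Phi_B$ is triangular
for the filtration $F_n=[0,n)$ and is computable from $V\oplus B$. On the
interval $[s_j,s_{j+1})$, the sequence $\Phi_B(X)$ agrees with $X+B(j)V$.

\emph{The false candidates.} For $Z\in\cant$ let $Z^{(j)}$ be $Z$ with its
first $s_j$ bits replaced by zeros, and put
\[
E_j=\bigl\{Z:\ X+Z^{(j)}\in U_{s_j+j}[s_{j+1}]\bigr\}.
\]
If $Z$ has law $\lambda$, then $X+Z^{(j)}$ is uniformly distributed on the
cylinder $[X\res s_j]$. Hence
\[
\lambda(E_j)\le2^{s_j}\lambda(U_{s_j+j})\le2^{-j}.
\]
The sets $E_j$ are clopen, and $X$ computes canonical indices for them. So the
sets $\bigcup_{j>m}E_j$ form a Schnorr test relative to $X$. As $V$ passes
this test, there is $j_0$ such that
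\begin{equation}\label{eq:false}
X+V^{(j)}\notin U_{s_j+j}[s_{j+1}]\qquad\text{for all }j\ge j_0.
\end{equation}

\emph{Decoding.} We compute $B$ from $V$ and $\Phi_B(X)$, given the finite
data $j_0$, $B\res j_0$ and $X\res s_{j_0}$. Suppose that $j\ge j_0$ and that
$s_j$ and $X\res s_j$ are known. For $b\in\{0,1\}$ let $Z_b$ agree with $X$
below $s_j$, and with $\Phi_B(X)+bV$ from $s_j$ on. Search for the least
$s>s_j$ such that $Z_0$ or $Z_1$ lies in $U_{s_j+j}[s]$.

Below $s_{j+1}$, the candidate $Z_{B(j)}$ agrees with $X$, and the other
candidate agrees with $X+V^{(j)}$. By the definition of $s_{j+1}$, the first
candidate qualifies at $s=s_{j+1}$ and not before. By \eqref{eq:false}, the
second qualifies at no $s\le s_{j+1}$. The search therefore returns $s_{j+1}$,
the bit $B(j)$ and the string $X\res s_{j+1}$, and we can continue with $j+1$.
\end{proof}

The proof needs no computable bound on the numbers $s_j$, because a Turing
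reduction can wait as long as necessary. This is why the axioms lead all the
way to ML-randomness.

\section{Coding on the boundary of an effectively open set}\label{sec:gen}

\begin{proposition}\label{prop:gen}
If $X$ is not $1$-generic and $V$ is weakly $1$-generic relative to $X$, then
$X$ is a carrier over $V$.
\end{proposition}

\begin{proof}
There is a c.e.\ set $W$ of strings such that no prefix of $X$ is in $W$,
while every prefix of $X$ has an extension in $W$.

\emph{The guesses made by $V$.} Parse $V$ as $0^{a_0}1\,0^{a_1}1\cdots$, and
read each $a_i$ as the code of a triple $(\rho,\tau,t)$ of two strings and a
number. Let $n_0=0$. Once $n_j$ is defined, keep reading until a triple
appears such that
\[
|\rho|=|\tau|>n_j,\qquad\rho\res n_j=\tau\res n_j,\qquad\rho\ne\tau,
\qquad\tau\text{ enters $W$ within $t$ steps}.
\]
Then put $\rho_j=\rho$, $\tau_j=\tau$ and $n_{j+1}=|\rho|$.

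We claim that $\rho_j$ is defined and is a prefix of $X$ for infinitely many
$j$. The procedure can also be run on a finite string. Let $S_m$ be the set of
strings on which it produces at least $m$ indices $j$ with $\rho_j\prec X$.
This set is computable from $X$. To see that it is dense, take any string,
append a $1$, and let $n_j$ be the last length defined on the result. Choose
$\tau\in W$ extending $X\res n_j$, and let $\rho=X\res|\tau|$. Then
$\rho\ne\tau$, since $\tau$ is not a prefix of $X$. Appending the code of
$(\rho,\tau,t)$ for a large $t$ produces one more index with $\rho_j\prec X$,
and we can repeat this $m$ times. So $V$ has a prefix in every $S_m$, which
proves the claim. In particular all $n_j$, $\rho_j$ and $\tau_j$ are defined,
and $V$ computes them.

\emph{The map.} We use the filtration $F_j=[0,n_j)$. For $Z\in\cant$ let
$k(Z,j)$ be the number of $i<j$ with $\rho_i\prec Z$. It depends only on
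$Z\res n_j$. If $B(k(Z,j))=1$ and $Z\res n_{j+1}$ is one of $\rho_j,\tau_j$,
let block $j$ of $\Phi_B(Z)$ be block $j$ of the other one. In all other cases
let it be block $j$ of $Z$. For fixed $Z\res n_j$, this is a transposition or
the identity on the contents of block $j$. So $\Phi_B$ is triangular and
computable from $V\oplus B$.

\emph{Decoding.} Suppose that $X\res n_j$ is known, and with it $k=k(X,j)$.
Let $w$ be $X\res n_j$ followed by block $j$ of $\Phi_B(X)$. If
$w\notin\{\rho_j,\tau_j\}$, then $X\res n_{j+1}=w$. Otherwise $X\res n_{j+1}$
is $\rho_j$ or $\tau_j$, and it is $\rho_j$ because $\tau_j\in W$. In this
case $B(k)=0$ if $w=\rho_j$, and $B(k)=1$ if $w=\tau_j$. By the claim, the
second case occurs for every value of $k$. Hence $B\le_TV\oplus\Phi_B(X)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:pairs}}\label{sec:proof}

Recall that $\MLR$ and $\GEN$ are disjoint, and that each of them contains
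both halves of each of its members.

\begin{proposition}\label{prop:types}
If $\perp$ is an independence relation and $X\perp Y$, then $X$ and $Y$ are
both ML-random or both $1$-generic.
\end{proposition}

\begin{proof}
Let $Z$ be any free sequence, and extend it to a free tuple $(Z,V)$. By
Corollary~\ref{cor:carrier}, $Z$ is not a carrier over $V$. By
Corollary~\ref{cor:weak}, $V$ is Schnorr random relative to $Z$ or weakly
$1$-generic relative to $Z$. In the first case $Z\in\MLR$ by
Proposition~\ref{prop:ml}. In the second case $Z\in\GEN$ by
Proposition~\ref{prop:gen}.

Now let $X\perp Y$ and write $Y=Y_0\oplus Y_1$. By \eqref{eq:exchange} for the
track $n\mapsto2n$, the sequence $X\oplus Y_1$ is free. So each of
$X\oplus Y_1$ and $Y$ lies in $\MLR$ or in $\GEN$. They lie in the same class,
since they share the half $Y_1$. That class also contains $X$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:pairs}}
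By Lemma~\ref{lem:relations}(b) and Proposition~\ref{prop:types}, the entries
of an irreducible pair are both ML-random or both $1$-generic. This gives the
first statement and one direction of the second. For the other direction,
$\MLR$ and $\GEN$ satisfy \eqref{eq:vL} \cite{vL,Yu06}, so by
Lemma~\ref{lem:relations} each of their members is an entry of an irreducible
pair. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}
Let $\perp$ be the relation of Lemma~\ref{lem:relations}(a), and let
$X,X'\in\cR$. Choose $Y\in\cR^{X\oplus X'}$. By \ref{n2}, $X\perp Y$ and
$X'\perp Y$. By Proposition~\ref{prop:types}, the three sequences are all
ML-random or all $1$-generic. Hence $\cR\subseteq\MLR$ or $\cR\subseteq\GEN$.

Suppose that \eqref{eq:vL} holds relative to every $A$. The relation
``$X\in\cR^A$ and $Y\in\cR^{A\oplus X}$'' is then symmetric, and by \ref{n3}
it is preserved when any $C\le_TA\oplus X$ is added to $Y$. The relativized
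argument gives $\cR^A\subseteq\MLR^A$ or $\cR^A\subseteq\GEN^A$. Since
$\emptyset\ne\cR^A\subseteq\cR$, the alternative that holds is the same for
all $A$. \qed

\subsection*{Proof of Corollary~\ref{cor:unique}}
Part (a) is immediate from Theorem~\ref{thm:main}. For (b), let
$P\subseteq\cR$ be a nonempty $\Pi^0_1$ class. By \ref{n1} and \ref{n3}, $P$
has no computable member, so its interior is empty. A $1$-generic member of a
$\Pi^0_1$ class lies in its interior. So $\cR\not\subseteq\GEN$, and therefore
$\cR\subseteq\MLR$. In particular $\lambda(P)>0$.

Conversely, let $X\in\MLR$. Ku\v cera \cite{Kuc} proved that every $\Pi^0_1$
class of positive measure contains a tail of every ML-random sequence. So
$X=\sigma Y$ for some string $\sigma$ and some $Y\in P$. Choose $T\in\cR^Y$
and let $f(n)=n+|\sigma|$. By \eqref{eq:exchange}, $T[f\gets Y]\in\cR$. This
sequence differs from $X$ in finitely many bits, so $X\in\cR$ by \ref{n3}.
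\qed

\section{Why the axioms are needed}\label{sec:why}

None of \ref{n1}--\ref{n3} can be omitted from Theorem~\ref{thm:main}. The
family $\cR^A=\cant$ meets every requirement except $\zero\notin\cR^A$. If
empty sets were allowed, we could take the non-computable sequences for
computable $A$ and $\emptyset$ for all other $A$, and \eqref{eq:vL} would be
vacuous.

For \ref{n2}, let $\cR^A$ be $\MLR^A$ if $A\in\MLR$, let it be $\GEN^A$ if
$A\in\GEN$, and let it be $\MLR^A\cup\GEN^A$ otherwise. This family satisfies
\ref{n1}, \ref{n3} and \eqref{eq:vL}, and $\cR=\MLR\cup\GEN$.

Finally, ML-randomness for the Bernoulli measure with bias $\frac13$ satisfies
\ref{n1}, \ref{n2} and \eqref{eq:vL}. So it is \ref{n3} that singles out the
fair coin.

\section{Truth-table relativization}\label{sec:tt}

We prove Theorem~\ref{thm:tt}. Let $X\perp Y$ mean that $X\in\cR$ and
$Y\in\cR^X$, and define free sequences and tuples as before. The relation
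$\perp$ is symmetric, it is preserved when any $C\le_{tt}X$ is added to $Y$,
and its free sequences are the members of $\cR$.

The three steps of the exchange along a track are truth-table reductions.
Hence \eqref{eq:exchange}, Lemma~\ref{lem:tuples}(a),(b) and
Lemma~\ref{lem:linear}(b),(c) hold with the same proofs.
Lemma~\ref{lem:tuples}(c) holds for $C\le_{tt}\bar A$.
Lemma~\ref{lem:linear}(a) holds whenever $g$ is computed from $\bar A$ by a
machine that computes a permutation from every oracle, since the steps of the
exchange are then total functionals.

Suppose that $X\in\cR$ is not Schnorr random, and extend it to a free tuple
$(X,Y)$. The sequence $Y$ obeys the law of large numbers, so it is not weakly
$1$-generic. Take the computable filtration and the maps $\Phi_B$ from the
proof of Proposition~\ref{prop:mixed}. Put $Z=X\oplus Y$, and extend $Z$ to a
free tuple $(B,Z,T)$.

\subsection*{Comparing columns in bounded time}
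Regard $T$ as a table, as in the proof of Proposition~\ref{prop:tree}. List
the pairs of distinct column indices computably as $(\sigma_k,\tau_k)$, each
pair infinitely often. For $2^k-1\le n<2^{k+1}-1$, let $f(n)$ and $g(n)$ be
the positions of the $n$th bits of the columns $\sigma_k$ and $\tau_k$. Then
$f$ and $g$ are tracks with disjoint ranges. By Lemma~\ref{lem:linear}(c),
$T\circ f+T\circ g$ is free, so it obeys the law of large numbers. It
therefore vanishes identically on only finitely many of the intervals
$[2^k-1,2^{k+1}-1)$. Thus, for all large $k$, the columns $T_{\sigma_k}$ and
$T_{\tau_k}$ differ below $2^{k+1}$.

It follows that there is a computable function $L$ such that the columns of
any two distinct nodes of level $j$ differ below $L(j)$. Every table
$\Psi\cdot T$ has the same property, because $\Psi$ preserves levels. On all
these tables, $p$ is computed by a total functional: compare the first $L(j)$
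bits at level $j$, and break ties in a fixed way.

\subsection*{Proof of Theorem~\ref{thm:tt}}
We can now repeat the proof of Proposition~\ref{prop:tree} with $\bar A=(B)$
and $\Phi=\Phi_B$, starting from $(B,Z,T)$. Only tables of the form
$\Psi\cdot T$ occur, so move (i) adds a truth-table computable sequence. In
moves (ii) and (iii) the permutation of positions comes from a translation or
from $\Phi_B$, and these are defined for every oracle. Hence $(B,\Phi_B(Z))$
is free.

Define $C\le_{tt}\Phi_B(Z)$ as follows. Given $n$, look for the least $i$ with
$n<i\le2n$ such that block $i$ of $\Phi_B(Z)$ displays a string $\beta$, and
put $C(n)=\beta(n)$. If there is no such $i$, put $C(n)=0$. By
Lemma~\ref{lem:tuples}(c), $B+C$ is free. But infinitely many blocks $i$
display a string, and every displayed string is a prefix of $B$. For each such
$i$, the sequence $B+C$ vanishes at all $n$ with $i/2\le n<i$. So $B+C$
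violates the law of large numbers, a contradiction. \qed

\section{Remarks and questions}

\begin{remark}[higher levels]
Let $n\ge1$, and strengthen \ref{n3} by allowing every
$C\le_TA\oplus0^{(n-1)}$. If \eqref{eq:vL} holds, then
Proposition~\ref{prop:types} applies relative to $0^{(n-1)}$. So $\cR$
consists of $n$-random sequences or of $n$-generic sequences.
\end{remark}

If $X\oplus Y$ is ML-random or $1$-generic, then $(X,Y)$ is irreducible. In
the other direction, \eqref{eq:exchange} and Proposition~\ref{prop:types} show
that for an irreducible pair, the join of $X$ with any infinite subsequence of
$Y$ on a computable co-infinite set is ML-random or $1$-generic. Our proof
uses the omitted part of $Y$ as workspace.

\begin{question}
Is the join of every irreducible pair ML-random or $1$-generic?
\end{question}

\begin{question}
Replace \ref{n3} by invariance under $A$-computable permutations of the
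positions, and require that $\cR^A$ have no $A$-computable member. Randomness
for any computable nonatomic Bernoulli measure is then a solution of
\eqref{eq:vL}. What are the maximal solutions?
\end{question}

\begin{question}
Replace $\le_T$ by hyperarithmetic reducibility in \ref{n2} and \ref{n3}. Does
every solution of \eqref{eq:vL} that obeys the law of large numbers consist of
$\Pi^1_1$-random sequences?
\end{question}

\end{document}
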